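\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\yy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Uniform Painlev\'e asymptotics for the mKdV equation]
{Uniform Painlev\'e asymptotics \\ for the mKdV equation on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We obtain a long-time expansion for the defocusing mKdV equation with Schwartz class data which holds to all orders and uniformly for all $x\in\R$. Every term is an explicit polynomial in the Ablowitz--Segur solution of Painlev\'e II and its derivatives, with the Stokes parameter evaluated at the moving critical point. A two-term formula describes the solution on the entire line with error $O(t^{-1})$. As a consequence, we compute all coefficients of the Charlier--Lenells series in the Painlev\'e sector, and we show that this series remains asymptotic for $|x|=o(t/\ln t)$. In general this range cannot be enlarged.
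\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The large $t$ behavior of a solution of the modified Korteweg--de Vries (mKdV) equation
\begin{align}\label{mkdv}
u_t-6u^2u_x+u_{xxx}=0
\end{align}
with Schwartz class initial data is governed by the reflection coefficient $r(k)$. After formal work of Ablowitz and Segur \cite{AS1977,SA1981}, the leading term was found rigorously by Deift and Zhou \cite{DZ1993} through a steepest descent analysis of a Riemann--Hilbert (RH) problem. Their answer is divided into six sectors. The solution is a modulated wave on the left, it is self-similar with a Painlev\'e II profile for $|x|\leq Mt^{1/3}$, and it decays rapidly on the right.

Expansions to all orders are known in two separate regions. Deift and Zhou \cite{DZ1994} treated the range $-M_1t\leq x\leq -M_2t$. In the Painlev\'e sector, Charlier and Lenells \cite{CL2020} proved that
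\begin{align}\label{CLseries}
u(x,t)=\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}+O\big(t^{-\frac{N+1}{3}}\big),\qquad y=\frac{x}{(3t)^{1/3}},\quad |x|\leq Mt^{1/3},
\end{align}
with smooth coefficients $u_j$. They identified $u_2$ and $u_3$ in terms of the Airy function under the assumption $r(0)=0$. Huang and Zhang \cite{HZ2022} extended these results to the mKdV hierarchy, again in the self-similar sector. To our knowledge, no expansion to all orders is available in the region $t^{1/3}\ll -x\ll t$, where the two critical points of the phase coalesce, and the higher coefficients in (\ref{CLseries}) have not been computed when $r(0)\neq0$.

Our first result (Theorem \ref{th1}) removes the division into sectors. We construct explicit functions $U_n(x,t)$ such that, for every $N$,
$$\sup_{x\in\R}\bigg|u(x,t)-\sum_{n=1}^NU_n(x,t)\bigg|=O\big(t^{-\frac{N+1}{3}}\big),$$
with a smaller error away from the Painlev\'e sector. The $U_n$ are built from a single family $Q(y;\mu)$ of Painlev\'e II transcendents, evaluated at $\mu=|r(k_0)|^2$, where $k_0$ is the critical point.

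Our second result (Theorem \ref{th2}) gives the beginning of this expansion in closed form. A linear combination of $Q$ and $Q'$ approximates $u$ on the whole line with error $O(t^{-1})$, and this rate is sharp.

Our third result (Theorem \ref{th3}) concerns the series (\ref{CLseries}). We compute all its coefficients for arbitrary $r(0)$ and estimate its remainder for all $x\in\R$. The series turns out to be asymptotic for $|x|=o(t/\ln t)$.

For the linearized equation, Theorem \ref{th1} is the classical uniform Airy expansion of Chester, Friedman, and Ursell \cite{CFU1957}, and the division operator $T$ used below is the one in Bleistein's version of it \cite{B1967}. In the nonlinear problem, we let the Stokes multipliers of the Painlev\'e II model depend on the spectral variable, so that the jump on $\R$ is reproduced exactly. We then correct the model by an analytic prefactor. Parametrices with a parameter depending on the spectral variable were used in \cite{KKMST2009} for the generalized sine kernel, and the idea of a slowly varying similarity solution goes back to \cite{AS1977,SA1981}.

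Leading order asymptotics for (\ref{mkdv}) under much weaker assumptions on the data can be found in \cite{ChenLiu}, and results for small data obtained without integrability in \cite{GPR2016,HG2016}. We keep the Schwartz class hypothesis of \cite{CL2020} and do not try to minimize regularity.

Section \ref{mainsec} contains the statements and Section \ref{RHsec} the RH problem. The three theorems are proved in Sections \ref{linesec}, \ref{leadingsec}, and \ref{sectorsec}. The estimates for the Painlev\'e II model are established in the appendix.

\section{Main results}\label{mainsec}
Let $u$ solve (\ref{mkdv}) with real initial data $u_0\in\mathcal S(\R)$. The reflection coefficient, normalized as in \cite{CL2020,DZ1993}, satisfies
\begin{align}\label{rsymm}
r\in\mathcal S(\R),\qquad \sup_{k\in\R}|r(k)|<1,\qquad r(k)=-\overline{r(-k)}.
\end{align}
For $x\in\R$ and $t\geq1$, we set
\begin{align*}
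&\epsilon=(3t)^{-1/3},&& y=\epsilon x,&& k_0=\sqrt{\max(-x,0)/(12t)},\\
&\yy=e+|y|,&& \Lambda=\ln\yy,&& \omega=1+k_0+\max(y,0).
\end{align*}
The small parameter of the expansion is
$$h=\epsilon\yy^{-1/4}.$$
It is comparable to $t^{-1/3}$ for bounded $y$ and to $(tk_0)^{-1/2}$ for $y\leq-1$.

For $|\mu|<1$, let $Q(y;\mu)$ be the solution of
\begin{align}\label{PII}
Q''=yQ+2\mu Q^3,\qquad Q(y;\mu)\sim\Ai(y)\quad\text{as } y\to+\infty.
\end{align}
It is smooth for $y\in\R$ and analytic in $\mu$, and $\lambda Q(y;\lambda^2)$ is the Ablowitz--Segur solution of Painlev\'e II. We write
$$P=\mu\int_y^\infty Q^2\,dy'=\mu\big(Q'^2-yQ^2-\mu Q^4\big),\qquad \nu=-\frac{1}{2\pi}\ln(1-\mu).$$
Let $\mu(k)=|r(k)|^2$, let $\nu(k)$ be the corresponding value of $\nu$, and put
\begin{align}\label{chidef}
\chi(k)=\int_{-k_0}^{k_0}\frac{\nu(s)-\nu(k)}{s-k}\,ds,\qquad \tilde r(k)=r(k)e^{-2i\chi(k)}.
\end{align}
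Since $\nu$ is even, $\chi$ is odd and $\tilde r$ has the same symmetry as $r$.

The terms $U_n$ are defined in three steps. First, for constants $a,b$ with $ab=\mu$, the equation
\begin{align}\label{zeq}
\partial_zm^P+i(y+4z^2)[\sigma_3,m^P]=\begin{pmatrix}-2i\mu Q^2& b(4zQ+2iQ')\\ a(4zQ-2iQ')&2i\mu Q^2\end{pmatrix}m^P,
\end{align}
where $\sigma_3=\operatorname{diag}(1,-1)$, has a unique formal solution $I+\sum_{j\geq1}m_jz^{-j}$. The entries of $m_j$ are polynomials in $y,a,b,Q,Q'$ which vanish when $Q=Q'=0$. For example,
\begin{align}\nonumber
&m_1=\frac i2\begin{pmatrix}-P&-bQ\\ aQ&P\end{pmatrix},\qquad
m_2=\frac18\begin{pmatrix}\mu Q^2-P^2&2b(Q'+PQ)\\ 2a(Q'+PQ)&\mu Q^2-P^2\end{pmatrix},\\ \label{m123}
&(m_3)_{21}=\frac{a}{8i}\Big(yQ+\frac{\mu}{2}Q^3+PQ'+\frac12P^2Q\Big).
\end{align}

Second, let $w=k^2-k_0^2$ and $\Delta=\big(\frac{k-k_0}{k+k_0}\big)^{i\nu}$. Define matrices $\alpha_n,\beta_n$, independent of $k$, by the following identity of formal series in $1/k$:
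\begin{align}\label{alphabeta}
\bigg(I+\sum_{j\geq1}\frac{\epsilon^jm_j}{k^j}\bigg)\Delta^{-\sigma_3}=I+\sum_{n\geq1}\frac{\alpha_n+k\beta_n}{w^n}.
\end{align}
Let $g_n(k)$ be the function obtained from $\alpha_n+k\beta_n$ by substituting $a=\tilde r(k)$ and $b=\overline{\tilde r(k)}$.

Third, for a smooth function $f(k)$, let $\Pi f$ be the polynomial of degree at most one which interpolates $f$ at $\pm k_0$ (in the Hermite sense if $k_0=0$). Let $Df$ be its slope, and let $Tf=(f-\Pi f)/w$. Starting from $E_0=I$, we set
\begin{align}\label{Undef}
E_n=-\sum_{j=1}^nT^j(E_{n-j}g_j),\qquad U_n=2\sum_{j=1}^n\big(DT^{j-1}(E_{n-j}g_j)\big)_{21}.
\end{align}

\begin{theorem}\label{th1}
Let $u$ be the solution of (\ref{mkdv}) with initial data $u_0\in\mathcal S(\R)$. For all integers $N,L\geq0$,
\begin{align}\label{main}
u(x,t)=\sum_{n=1}^NU_n(x,t)+O\big(h^{N+1}\Lambda^N\omega^{-L}\big),\qquad x\in\R,\ t\geq1,
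\end{align}
where
\begin{itemize}
\item The error term is uniform with respect to both $x$ and $t$.
\item The terms satisfy $U_n=O(h^n\Lambda^{n-1}\omega^{-L})$.
\item $U_n$ is a polynomial in $\epsilon$, $y$, and the functions $\partial_\mu^jQ(y;\mu)$, $\partial_\mu^jQ'(y;\mu)$, $0\leq j<n$, evaluated at $\mu=|r(k_0)|^2$. Its coefficients are smooth functions of $k_0\in[0,\infty)$ determined by $r$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
For each $L\geq0$, uniformly for $x\in\R$ and $t\geq1$,
\begin{align}\nonumber
u(x,t)={}&-\frac{\im\tilde r(k_0)}{(3t)^{1/3}}\,Q\big(y;|r(k_0)|^2\big)+\frac{\re\tilde r(k_0)}{2k_0(3t)^{2/3}}\,Q'\big(y;|r(k_0)|^2\big)\\ \label{twoterm}
&+O\bigg(\frac{\Lambda^2}{t\,\yy^{3/4}\,\omega^L}\bigg),
\end{align}
where $\re\tilde r(k_0)/k_0$ stands for $r'(0)$ if $k_0=0$.
\end{theorem}

\begin{theorem}\label{th3}
For all $N\geq1$ and $L\geq0$, the coefficients in (\ref{CLseries}) satisfy, uniformly for $x\in\R$ and $t\geq1$,
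\begin{align}\label{range}
u(x,t)-\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}=\begin{cases}O\big(t^{-\frac{N+1}{3}}\yy^{\frac N2-\frac14}\Lambda^{\frac N2}\big),&x\leq0,\\ O\big(t^{-\frac{N+1}{3}}\yy^{-L}\big),&x\geq0.\end{cases}
\end{align}
Each $u_j$ is given by the residue formula (\ref{ujformula}). It is a polynomial in $y$, $r(0),\dots,r^{(j-1)}(0)$, and $\partial_\mu^lQ$, $\partial_\mu^lQ'$, $0\leq l\leq(j-1)/2$, evaluated at $\mu=|r(0)|^2$. In particular,
\begin{align}\nonumber
&u_1=\frac{ir(0)}{3^{1/3}}Q,\qquad u_2=\frac{r'(0)}{2\times3^{2/3}}Q',\\ \label{u123}
&u_3=-\frac{ir''(0)}{24}Q''-\frac{ir(0)\big(r'(0)^2-r(0)r''(0)\big)}{12}\Big((y+2\mu Q^2)\partial_\mu Q+2Q'\partial_\mu P\Big).
\end{align}
\end{theorem}

If $r(0)=0$, then $Q=\Ai$ and (\ref{u123}) reduces to \cite[Theorem 2]{CL2020}.

\begin{remark}[Sharpness of the rate]\upshape
For $x\geq0$, the two explicit terms in (\ref{twoterm}) are $u_1t^{-1/3}+u_2t^{-2/3}$. As $y\to+\infty$, the functions $\partial_\mu Q$ and $\partial_\mu P$ are $O(\int_y^\infty\Ai^2)$, by (\ref{f1f2}) below. Hence $u_3\sim-\frac{i}{24}r''(0)y\Ai(y)$ if $r''(0)\neq0$, and the supremum over $x$ of the error in (\ref{twoterm}) is then of exact order $t^{-1}$.
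\end{remark}

\begin{remark}[Sharpness of the range]\upshape
For $x\leq0$, the error in (\ref{range}) equals $O(h\gamma^N)$, where $\gamma^2=\epsilon^2\yy\Lambda$. The parameter $\gamma$ tends to zero as $t\to\infty$ exactly when $|x|=o(t/\ln t)$. Suppose now that $r(0)\neq0$ and $\nu''(0)\neq0$. By \cite{DZ1993}, if $k_0$ is bounded and $tk_0^3\to\infty$, then
$$u=\Big(\frac{\nu(k_0)}{3tk_0}\Big)^{1/2}\cos\big(16tk_0^3-\nu(k_0)\ln(192tk_0^3)+\phi(k_0)\big)+o(h),$$
where $\phi$ is continuous at $0$. By the Ablowitz--Segur connection formula \cite{DZ1995,SA1981}, the term $u_1t^{-1/3}$ has the same asymptotics with $\nu(0),\phi(0)$ in place of $\nu(k_0),\phi(k_0)$. When $k_0^2\ln t\to c$, the two phases differ by $c\nu''(0)/2+o(1)$. Thus $u-u_1t^{-1/3}$ is not $o(h)$ on any region $|x|\leq ct/\ln t$ with $c>0$.
\end{remark}

\section{Riemann--Hilbert problem}\label{RHsec}
Let $z=k/\epsilon$, $z_0=k_0/\epsilon$, and
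$$\theta=2xk+8tk^3=2yz+\frac83z^3,\qquad v(k;a,b)=\begin{pmatrix}1-ab&-be^{-i\theta}\\ ae^{i\theta}&1\end{pmatrix}.$$
Inverse scattering theory \cite{BC1984,DZ1993} gives
\begin{align}\label{recoveru}
u(x,t)=2\lim_{k\to i\infty}k\,m_{21}(x,t,k),
\end{align}
where $m$ is analytic in $\C\setminus\R$, is continuous up to $\R$ from both sides, tends to $I$ at infinity, and satisfies
\begin{align}\label{RHm}
m_+(k)=m_-(k)\,v\big(k;r(k),\overline{r(k)}\big),\qquad k\in\R.
\end{align}
This problem has a unique solution, with $\det m=1$, for any $r\in\mathcal S(\R)$ with $\sup|r|<1$. We denote the right-hand side of (\ref{recoveru}) by $u[r]$.

\begin{lemma}\label{L2lemma}
Let $r$ and $r_1$ range over a bounded subset of $\mathcal S(\R)$ on which $\sup|r|$ stays away from $1$. Then, uniformly in $x$ and $t$,
$$|m(k)^{-1}|\leq C\big(1+|\im k|^{-1/2}\big),\qquad |u[r]|\leq C,\qquad |u[r]-u[r_1]|\leq C\|r-r_1\|_{L^1\cap L^\infty}.$$
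\end{lemma}
\begin{proof}
Let $V_+$ and $V_-$ be the strictly lower and strictly upper triangular parts of the jump matrix, and let $\mathcal C$ be the Cauchy operator on $\R$. Then $m=I+\mathcal C(\Xi(V_++V_-))$ and $u[r]=\frac i\pi\int_\R\Xi_{22}re^{i\theta}dk$, where $\Xi\in I+L^2(\R)$ solves
$$\Xi=I+\mathcal C_+(\Xi V_-)+\mathcal C_-(\Xi V_+).$$
The two Cauchy terms occupy different columns, so the operator on the right has norm at most $\sup|r|$ on $L^2$. Hence $\Xi-I$ is bounded in $L^2$ and is a Lipschitz function of $r\in L^2\cap L^\infty$. The estimates follow from the Cauchy--Schwarz inequality and $\det m=1$.
\end{proof}

\subsection{Notation}
Constants $c,C>0$ may depend on $r$ and on indices such as $N$, $L$, $n$, $p$, but not on $x$, $t$, or $k$. We write $O(h^\infty)$ for a quantity which is $O(h^L)$ for every $L$, and $f^*(k)=\overline{f(\bar k)}$. Since $t\geq1$, we have
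\begin{align}\label{hfacts}
h\Lambda\leq C\epsilon,\qquad \yy\leq h^{-4},\qquad \omega\leq Ch^{-4}.
\end{align}
Divided differences are denoted by $f[k_1,\dots,k_n]$. Recall that $f[k_1,\dots,k_n]$ is an average of $f^{(n-1)}/(n-1)!$ over the convex hull of the nodes. In this notation, $Df=f[k_0,-k_0]$ and $Tf=f[k_0,-k_0,k]$.

Fix $\rho',\rho$ with $\sup|r|^2<\rho'<\rho<1$, and let
$$\Omega=\{\mu\in\C\,:\,|\mu|\leq\rho,\ |\im\mu|\leq1/\Lambda\}.$$
A matrix depending on $(a,b)$ is said to be $O_*(B)$ if it has the form
$$\begin{pmatrix}\mu F_1&bF_2\\ aF_3&\mu F_4\end{pmatrix},\qquad \mu=ab,$$
where the $F_j$ depend on $(a,b)$ only through $\mu$, are analytic in $\mu$, and satisfy $|F_j|\leq CB$ on $\Omega$. By Cauchy's estimates, any such function satisfies
\begin{align}\label{cauchy}
|\partial_\mu^lF_j|\leq CB\Lambda^l\qquad\text{for } |\mu|\leq\rho',\ |\im\mu|\leq1/(2\Lambda).
\end{align}

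\section{Asymptotics on the whole line}\label{linesec}
In this section we prove Theorem \ref{th1}.

\subsection{Analytic approximation}
Let $\eta=h^{1/2}$. We replace $r$ by an entire function, using a cutoff in Fourier space in the spirit of \cite{DZ1993}.

\begin{lemma}\label{ralemma}
There is an entire function $r_a$ such that every Schwartz seminorm of $r-r_a$ on $\R$ is $O(h^\infty)$, and $|r_a^{(j)}(k)|\leq C(1+|k|)^{-L}$ for $|\im k|\leq2\eta$ and all $j,L$.
\end{lemma}
\begin{proof}
Write $r(k)=\int\hat r(s)e^{iks}ds$ and put $r_a(k)=\int\varphi(\eta s)\hat r(s)e^{iks}ds$, where $\varphi\in C_c^\infty(\R)$ equals $1$ near $0$. The function $(1-\varphi(\eta s))\hat r(s)$ is $O(\eta^\infty)$ in $\mathcal S(\R)$. The functions $\varphi(\eta s)\hat r(s)e^{-s\im k}$ with $|\im k|\leq2\eta$ form a bounded subset of $\mathcal S(\R)$.
\end{proof}

We apply the construction of Section \ref{mainsec} in two settings:
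\begin{enumerate}[(i)]
\item to $r$ and $\bar r$ on the set $X=\R$;
\item to $r_a$ and $r_a^*$ on the strip $X=\{|\im k|\leq2\eta\}$, when $h\leq h_0$.
\end{enumerate}
In (ii), we have $\mu(k)=r_a(k)r_a^*(k)$, and $g_n$ is evaluated at $a=r_ae^{-2i\chi}$, $b=r_a^*e^{2i\chi}$. We choose $h_0>0$ so small that $|\mu(k)|\leq\rho'$ and $|\im\mu(k)|\leq C\eta\leq1/(2\Lambda)$ on $X$; this is possible by (\ref{hfacts}). Then $\nu$, $\chi$, $g_n$, and $E_n$ are analytic in the strip.

In both settings, $\chi$ and all its derivatives are bounded on $X$, uniformly in $k_0$. Indeed, $\partial_k^j\nu[s,k]$ is bounded, and for $|s-\re k|\geq1$ it equals
$$-\frac{\nu^{(j)}(k)}{s-k}+O\big(|\nu(s)|+|s-k|^{-2}\big).$$
The integral of $1/(s-k)$ over $\{|s|\leq k_0,\ |s-\re k|\geq1\}$ is $O(1+|k|)$, because the part symmetric about $\re k$ contributes $O(1)$ and the rest has length at most $2|k|$. The rapid decay of $\nu^{(j)}(k)$ absorbs this factor. Consequently, the functions substituted for $a$ and $b$ decay rapidly with all their derivatives, uniformly in $x$ and $t$.

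\subsection{The terms of the expansion}
Repeated division by $w$ gives
$$\frac{f}{w^j}=T^jf+\sum_{l=0}^{j-1}\frac{\Pi T^lf}{w^{j-l}}.$$
The sum is a rational function with poles at $\pm k_0$, and it equals $k^{-1}DT^{j-1}f+O(k^{-2})$ at infinity. The recursion (\ref{Undef}) therefore says that
\begin{align}\label{Rn}
R_n:=E_n+\sum_{j=1}^n\frac{E_{n-j}g_j}{w^j},\qquad n\geq1,
\end{align}
is rational, has poles only at $\pm k_0$, vanishes at infinity, and satisfies
\begin{align}\label{Rnres}
U_n=2\lim_{k\to\infty}k\,(R_n)_{21}.
\end{align}

\begin{lemma}\label{Unlemma}
In both settings, $|E_n|\leq C(h\Lambda)^n$ on $X$. In setting (i), $U_n$ has the size and the form stated in Theorem \ref{th1}. Moreover, $U_n[r]-U_n[r_a]=O(h^\infty)$.
\end{lemma}
\begin{proof}
Let $\|f\|_p=\max_{l\leq p}\Lambda^{-l}\sup_X|f^{(l)}|$ and $K=k_0+1/\Lambda$. We claim that
\begin{align}\label{Tbounds}
\begin{aligned}
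&\|Tf\|_p\leq C\Lambda K^{-1}\|f\|_{p+2},&&\|T(kf)\|_p\leq C\Lambda\|f\|_{p+2},\\
&|Df|\leq CK^{-1}\|f\|_1,&&|D(kf)|\leq\|f\|_0.
\end{aligned}
\end{align}
The formulas $Tf=f[k_0,-k_0,k]$ and $Tf=(f[k_0,k]-f[-k_0,k])/(2k_0)$ give the first bound with the factors $\Lambda^2$ and $\Lambda/k_0$, respectively, and the smaller of these is at most $2\Lambda/K$. The bound for $Df$ is obtained in the same way. The other two follow from $T(kf)=k_0Tf+f[-k_0,k]$ and $D(kf)=(f(k_0)+f(-k_0))/2$.

Regard $\alpha_j,\beta_j$ as functions of $k$ through $a$ and $b$. Since $k_0+h\leq CK$, Lemma \ref{modellemma}(a) and (\ref{cauchy}) give
\begin{align}\label{abbounds}
|\partial_k^l\alpha_j|+K|\partial_k^l\beta_j|\leq C(hK)^j\Lambda^l(1+|k|)^{-L},\qquad k\in X.
\end{align}
By (\ref{Tbounds}), it follows that
$$\|T^j(fg_j)\|_p\leq C(h\Lambda)^j\|f\|_{p+2j},\qquad |DT^{j-1}(fg_j)|\leq Ch^j\Lambda^{j-1}\|f\|_{2j}.$$
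Induction on $n$ yields $\|E_n\|_p\leq C(h\Lambda)^n$ for all $p$, and $|U_n|\leq Ch^n\Lambda^{n-1}$.

The number $DT^{j-1}f$ depends only on the germs of $f$ at $\pm k_0$. For $k_0\geq1$, we may therefore multiply $g_j$ in the formula for $U_n$ by a cutoff supported within distance $1/2$ of $\pm k_0$. By (\ref{abbounds}), this gains a factor $k_0^{-L}$. For $y\geq0$, we have $k_0=0$ and
\begin{align}\label{gnzero}
g_j=\epsilon^{2j}m_{2j}+k\epsilon^{2j-1}m_{2j-1},
\end{align}
so (\ref{Qright}) gives $U_n=O(\epsilon^n\yy^{-L})$. This proves the stated bound on $U_n$.

Next, the entries of $g_j$ are polynomials in $\epsilon$, $y$, $Q(y;\mu(k))$, $Q'(y;\mu(k))$ whose coefficients are smooth in $(k,k_0)$. If the $g_j$ are changed by smooth multiples of $w^n$, then by induction $E_l$ changes by a smooth multiple of $w^{n-l}$, and $U_n$ does not change. Since $\mu(k)$ is even, $\mu(k)-\mu(k_0)=wT\mu$. We may thus replace $Q$ and $Q'$ by their Taylor polynomials of degree $n-1$ in $\mu$ at $\mu(k_0)$. As $T$ and $D$ preserve smoothness in $(k,k_0)$, the term $U_n$ has the stated form.

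Finally, replacing $r$ by $r_a$ changes $\nu$, $\chi$, and $\tilde r$, together with all their derivatives on $\R$, by $O(h^\infty)$. By (\ref{cauchy}) and (\ref{hfacts}), the same is true of $\alpha_j$ and $\beta_j$. Since $U_n$ is a sum of multilinear expressions in these functions, (\ref{Tbounds}) gives the last assertion.
\end{proof}

\subsection{Local model}
We now work in setting (ii), and $m$ denotes the solution of (\ref{RHm}) with $r_a$ in place of $r$. Fix $N\geq1$ and let
$$E=\sum_{n=0}^NE_n,\qquad R=I+\sum_{n=1}^NR_n,\qquad \delta(k)=\exp\bigg(i\int_{-k_0}^{k_0}\frac{\nu(s)}{s-k}ds\bigg).$$
The functions $\delta^{\pm1}$ are bounded uniformly in $k_0$, because $\nu$ is real and bounded on $\R$. With the Painlev\'e II solution $m^P(z;a,b)$ of Proposition \ref{mPprop}, define
$$m_0(k)=\begin{cases}E(k)\,e^{i\chi(k)\sigma_3}\,m^P\big(k/\epsilon;r_a(k),r_a^*(k)\big),&0<|\im k|<\eta,\\ R(k)\,\delta(k)^{\sigma_3},&|\im k|>\eta.\end{cases}$$
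Let $\Gamma$ be the union of the lines $\im k=\pm\eta$, oriented to the right.

\begin{lemma}\label{m0lemma}
The function $m_0$ is bounded and analytic in $\C\setminus(\R\cup\Gamma)$. It has the same jump as $m$ across $\R$, and
$$|m_{0+}(k)-m_{0-}(k)|\leq C\eta^{N+1}(1+|k|)^{-2},\qquad k\in\Gamma.$$
\end{lemma}
\begin{proof}
The first two statements follow from Proposition \ref{mPprop}, since $E$, $\chi$, $r_a$, and $r_a^*$ are analytic and bounded in the strip.

On $\Gamma$ we have $\delta=e^{i\chi}\Delta$, where $\Delta$ is evaluated at $\nu=\nu(k)$. Conjugating $m^P$ by $e^{i\chi\sigma_3}$ replaces $(a,b)$ by $(ae^{-2i\chi},be^{2i\chi})$. Lemma \ref{modellemma}(b), with $h/|\im k|=\eta$, therefore gives
$$e^{i\chi\sigma_3}m^P(k/\epsilon;r_a,r_a^*)\,\delta^{-\sigma_3}=I+\sum_{j=1}^N\frac{g_j}{w^j}+O\bigg(\frac{\eta^{N+1}}{(1+|k|)^2}\bigg),\qquad \frac{g_j}{w^j}=O\bigg(\frac{\eta^j}{(1+|k|)^2}\bigg).$$
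The decay in $k$ comes from the factors $a$ and $b$ in the definition of $O_*$. By (\ref{Rn}),
$$E\bigg(I+\sum_{j=1}^N\frac{g_j}{w^j}\bigg)-R=\sum_{\substack{l,j\leq N\\ l+j>N}}\frac{E_lg_j}{w^j}.$$
Since $|E_l|\leq C(h\Lambda)^l\leq C\eta^l$, the estimate follows.
\end{proof}

\subsection{The solution $\hat m$}
The function $\hat m=m_0m^{-1}$ has no jump across $\R$. It is bounded and analytic in $\C\setminus\Gamma$, and it tends to $I$ as $k\to i\infty$. The Plemelj formula and Liouville's theorem give
$$\hat m(k)=I+\frac{1}{2\pi i}\int_\Gamma\frac{(m_{0+}-m_{0-})(s)\,m(s)^{-1}}{s-k}\,ds.$$
By Lemmas \ref{L2lemma} and \ref{m0lemma},
\begin{align}\label{mhatest}
\Big|\lim_{k\to i\infty}k\,\hat m_{21}(k)\Big|\leq C\eta^{N+1/2}\leq Ch^{N/2}.
\end{align}

\subsection{Asymptotics of $u$}
By (\ref{recoveru}) and (\ref{Rnres}), twice the limit in (\ref{mhatest}) equals $\sum_{n=1}^NU_n[r_a]-u[r_a]$. Lemmas \ref{L2lemma}, \ref{ralemma}, and \ref{Unlemma} allow us to return from $r_a$ to $r$ at the cost of $O(h^\infty)$. Thus, for every $N\geq1$,
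\begin{align}\label{crude}
u=\sum_{n=1}^NU_n+O\big(h^{N/2}\big).
\end{align}
This also holds for $h>h_0$, since $u$ and the $U_n$ are bounded.

Given $N,L\geq0$, apply (\ref{crude}) with $N'=2(N+1+4L)$ terms. By (\ref{hfacts}), the error is $O(h^{N+1}\omega^{-L})$. By Lemma \ref{Unlemma} and $h\Lambda\leq C$, the terms with $N<n\leq N'$ are $O(h^{N+1}\Lambda^N\omega^{-L})$. Theorem \ref{th1} is proved.

\section{The leading terms}\label{leadingsec}
To prove Theorem \ref{th2}, it suffices by Theorem \ref{th1} to show that $U_1+U_2$ agrees with the explicit terms in (\ref{twoterm}) up to $O(h^3\Lambda^2\omega^{-L})$.

Let $\hat P=P-4\nu z_0$. Expanding (\ref{alphabeta}) to order $k^{-2}$ shows that
\begin{align}\label{ab1}
\beta_1=\epsilon m_1\ \text{ and }\ \alpha_1=\epsilon^2m_2,\quad\text{with $P$ replaced by $\hat P$ in (\ref{m123})}.
\end{align}
Write $\tilde r=r_e+kr_o$, where $r_e=i\im\tilde r$ and $r_o=k^{-1}\re\tilde r$ are smooth and even. Then
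$$(g_j)_{21}=\tilde r\,(A_j+kB_j),\qquad (g_1)_{11}=F+kG,\qquad (g_1)_{22}=F-kG,$$
where $A_j,B_j,F,G$ depend on $k$ only through $\mu(k)$, and
$$A_1=\frac{\epsilon^2}{4}(Q'+\hat PQ),\quad B_1=\frac{i\epsilon}{2}Q,\quad F=\frac{\epsilon^2}{8}(\mu Q^2-\hat P^2),\quad G=-\frac{i\epsilon}{2}\hat P.$$
Hence $(g_j)_{21}=X_j+kY_j$ with the even functions
$$X_j=r_eA_j+k^2r_oB_j,\qquad Y_j=r_oA_j+r_eB_j.$$

If $f$ is even, then $Df=0$, $D(kf)=f(k_0)$, and $T(kf)=kTf$. Moreover, $Tf$ is even and $Tf(k_0)=\partial f(k_0)$, where $\partial=d/d(k^2)$. Since $E_1=-Tg_1$, formula (\ref{Undef}) gives
\begin{align}\label{U1U2}
\tfrac12U_1=Y_1,\qquad \tfrac12U_2=\partial Y_2-G\,\partial X_1-F\,\partial Y_1-Y_1\,\partial F+X_1\,\partial G,
\end{align}
with everything evaluated at $k=k_0$.

Let $y\leq0$ and $\ell=\epsilon\yy^{1/2}$, so that $k_0\leq\ell\leq C\omega$. By Lemmas \ref{boundlemma} and \ref{refinedlemma},
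\begin{align*}
&A_1=O(h\ell),&&B_1=O(h),&&F=O(h^2),\\
&A_2=O(h^3\ell),&&B_2=O(h^3),&&G=O(h^2/\ell),
\end{align*}
and by (\ref{cauchy}), applying $\partial$ to these functions costs a factor $\Lambda$. The values of $r_e,r_o,\partial r_e,\partial r_o$ at $k_0$ are $O(\omega^{-L})$ for every $L$. In particular,
$$X_1=O(h\ell\omega^{-L}),\qquad Y_1=O(h\omega^{-L}),\qquad \partial X_1=r_oB_1+O(h\ell\Lambda\omega^{-L}).$$
Substitution into (\ref{U1U2}) yields
$$U_2=-2r_oGB_1+O(h^3\Lambda\omega^{-L})=-\frac{\epsilon^2}{2}r_o\hat PQ+O(h^3\Lambda\omega^{-L}).$$
For $y\geq0$ the same formula holds, because by (\ref{gnzero}) and (\ref{Qright}) all the other terms in (\ref{U1U2}) are $O(\epsilon^3\yy^{-L})$. On the other hand,
$$U_1=i\epsilon r_eQ+\frac{\epsilon^2}{2}r_o(Q'+\hat PQ).$$
The terms containing $\hat P$ cancel in $U_1+U_2$, and Theorem \ref{th2} follows.

\section{Asymptotics in the Painlev\'e sector and beyond}\label{sectorsec}
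It remains to prove Theorem \ref{th3}.

\subsection{The coefficients}
By Lemma \ref{modellemma}(c), the argument of Section \ref{linesec} also applies for $y\geq-M$ with $k_0$ replaced by $0$. Then $\chi=0$ and $g_j$ is given by (\ref{gnzero}), so $U_n$ is a polynomial in $\epsilon$ which is divisible by $\epsilon^n$. Collecting powers of $\epsilon$ gives (\ref{CLseries}). Together with (\ref{Qright}), it also gives (\ref{range}) for $x\geq0$.

To find the coefficients, let $m_l(k)$ denote $m_l$ evaluated at $a=r(k)$, $b=\overline{r(k)}$, and write $\sum_nE_n=\sum_j\epsilon^jE^{(j)}$. By (\ref{Rn}), the formal product
$$\bigg(\sum_{j\geq0}\epsilon^jE^{(j)}(k)\bigg)\bigg(I+\sum_{l\geq1}\frac{\epsilon^lm_l(k)}{k^l}\bigg)$$
equals $I$ plus a principal part at $k=0$. Thus $E^{(0)}=I$, the function $-E^{(j)}$ is the regular part at $k=0$ of
$$F^{(j)}(k)=\sum_{l=1}^j\frac{E^{(j-l)}(k)\,m_l(k)}{k^l},$$
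and
\begin{align}\label{ujformula}
u_j(y)=\frac{2}{3^{j/3}}\Res_{k=0}\big(F^{(j)}(k)\big)_{21}.
\end{align}
Here the principal part and the residue are computed from Taylor series. Each term of (\ref{ujformula}) contains $j-1$ derivatives with respect to $k$ in total. Since $\mu(k)$ is even, they produce at most $(j-1)/2$ derivatives with respect to $\mu$. By (\ref{rsymm}), $\overline{r^{(l)}(0)}=(-1)^{l+1}r^{(l)}(0)$. Hence $u_j$ has the stated form.

With dots denoting $k$-derivatives at $0$, the residues of $F^{(1)},F^{(2)},F^{(3)}$ are
$$m_1,\qquad \dot m_2-\dot m_1m_1,\qquad \tfrac12\big(\ddot m_3-\ddot m_2m_1+\ddot m_1(m_1^2-m_2)\big)-\dot m_1(\dot m_2-\dot m_1m_1).$$
At $k=0$ we have $a=-b=r(0)$, $\dot a=\dot b=r'(0)$, $\ddot a=-\ddot b=r''(0)$, $\dot\mu=0$, and $\ddot\mu=2(r'(0)^2-r(0)r''(0))$. By (\ref{m123}), the $(21)$-entries of the three residues are $\frac i2aQ$, $\frac14\dot aQ'$, and
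$$-\frac{i\ddot a}{16}\,yQ-\frac{ia\ddot\mu}{16}\Big((y+2\mu Q^2)\partial_\mu Q+Q^3+2Q'\partial_\mu P\Big)+\frac{ia\dot a^2}{8}Q^3.$$
Using (\ref{PII}) and $\mu=-a^2$, we obtain (\ref{u123}).

\subsection{The remainder for $x\leq0$}
We return to the original value of $k_0$. Let $\ell=\epsilon\yy^{1/2}$ and $\gamma=\ell\Lambda^{1/2}$. We must show that the left-hand side of (\ref{range}) is $O(h\gamma^N)$.

Suppose first that $\gamma\leq1$, and put $r_\tau(k)=r(\tau k)$ for $0\leq\tau\leq1$. The quantity $U_n[r_\tau]$ depends only on the restriction of $r_\tau$ to $[-\ell,\ell]$, and it is smooth in $\tau$. For functions of $(k,\tau)\in[-\ell,\ell]\times[0,1]$, define
$$\|f\|'_p=\max_{j+l\leq p}\sup\big|(\ell\partial_k)^j(\gamma^{-1}\partial_\tau)^lf\big|.$$
Then $\|\tau k\|'_p\leq\Lambda^{-1/2}$, so $r_\tau$ has bounded norms. Since $k_0\leq\gamma$, so does the corresponding function $\chi_\tau(k)=\int_{-k_0}^{k_0}\tau\nu[\tau s,\tau k]\,ds$. Since $\mu$ is even, we have
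$$\|\mu(\tau k)-\mu(0)\|'_p\leq C/\Lambda.$$
In the chain rule, this compensates for the powers of $\Lambda$ in (\ref{cauchy}). Lemma \ref{modellemma}(a) therefore gives $\|g_j\|'_p\leq C(h\ell)^j$.

We also have $\|Tf\|'_p\leq C\ell^{-2}\|f\|'_{p+2}$ and $\|Df\|'_p\leq C\ell^{-1}\|f\|'_{p+1}$. Induction in (\ref{Undef}) yields $\|E_n\|'_p\leq C(h/\ell)^n$ and $\|U_n\|'_p\leq C\ell(h/\ell)^n\leq Ch$. In other words,
\begin{align}\label{taubound}
|\partial_\tau^lU_n[r_\tau]|\leq Ch\gamma^l.
\end{align}

Passing to the variable $z=k/\epsilon$ shows that $\epsilon^{-1}U_n[r_\tau]$ depends only on $y$ and $\tau\epsilon$. Taylor's formula at $\tau=0$ and (\ref{taubound}) then give
$$\sum_{n=1}^NU_n[r]=\sum_{j=1}^N\epsilon^jv_j(y)+O(h\gamma^N),\qquad |\epsilon^jv_j(y)|\leq Ch\gamma^{j-1},$$
for some functions $v_j$ of $y$ alone. The error in (\ref{main}) is also $O(h\gamma^N)$, because $h\Lambda\leq C\gamma$. Letting $t\to\infty$ with $y$ fixed shows that $\epsilon^jv_j=u_jt^{-j/3}$. This proves (\ref{range}) for $\gamma\leq1$.

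The bound $|u_j|t^{-j/3}\leq Ch\gamma^{j-1}$ is homogeneous in $t$, so it holds for all $t\geq1$. Since $|u|\leq Ch$ by Theorem \ref{th1}, the estimate (\ref{range}) holds for $\gamma\geq1$ as well. This completes the proof of Theorem \ref{th3}.

\appendix
\section{Model problem}
The estimates in this appendix hold for any fixed $\rho<1$, uniformly in $y$.

\subsection{Painlev\'e II Riemann--Hilbert problem}
We construct the model from the Airy operator, as in \cite{SA1981,TW1994}. Let $\mathsf A$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(y+\xi+\xi')$. The Fourier transform of $\Ai$ is unimodular, so $\|\mathsf A\|\leq1$. For $|\mu|<1$, set $f_0(\xi)=\Ai(y+\xi)$, $f_1=(1-\mu\mathsf A^2)^{-1}f_0$, and $f_2=\mathsf Af_1$. The equations
\begin{align}\label{f1f2}
f_1=f_0+\mu\mathsf Af_2,\qquad f_2=\mathsf Af_1
\end{align}
extend $f_1$ and $f_2$ to smooth functions of at most polynomial growth on $\R$. It is known that $Q=f_1(0)$ and $P=\mu f_2(0)$ \cite{TW1994}.

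We have $\|f_0\|_{L^2(0,\infty)}\leq C\yy^{1/4}$. For $|\mu|\leq\rho$, the Neumann series and the Cauchy--Schwarz inequality in (\ref{f1f2}) give
\begin{align}\label{crudeQ}
|Q|+\big|Q'^2-yQ^2-\mu Q^4\big|\leq C\yy^{1/2},\qquad \|f_1\|_{L^1(0,\infty)}+\|f_2\|_{L^1(0,\infty)}\leq C\yy^{3/2}.
\end{align}
In particular, $Q'$ is bounded by a power of $\yy$. For $y\geq0$, the same argument and Cauchy's estimates show that the $L^1$ norms in (\ref{crudeQ}) are bounded and that
\begin{align}\label{Qright}
|\partial_\mu^lQ|+|\partial_\mu^lQ'|\leq Ce^{-y}.
\end{align}

Define the entire functions
$$p_1(z)=1+\mu\int_0^\infty f_2(\xi)e^{-2iz\xi}d\xi,\qquad p_2(z)=\int_0^\infty f_1(\xi)e^{-2iz\xi}d\xi.$$
For $ab=\mu$, let
$$\Phi=\begin{pmatrix}p_1(z)&-bp_2(-z)\\ -ap_2(z)&p_1(-z)\end{pmatrix},\qquad
m^P(z;a,b)=\begin{cases}\Phi\left(\begin{smallmatrix}1&0\\ ae^{i\theta}&1\end{smallmatrix}\right),&\im z>0,\\[3pt] \Phi\left(\begin{smallmatrix}1&be^{-i\theta}\\ 0&1\end{smallmatrix}\right),&\im z<0.\end{cases}$$

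\begin{proposition}\label{mPprop}
The function $m^P$ is analytic in $(z,a,b)$ for $z\in\C\setminus\R$ and $|ab|<1$, and it satisfies $m^P_+=m^P_-v(\,\cdot\,;a,b)$ on $\R$. It solves (\ref{zeq}), and $m^P\sim I+\sum m_jz^{-j}$ as $z\to i\infty$. It has the form $\left(\begin{smallmatrix}F_1&bF_2\\ aF_3&F_4\end{smallmatrix}\right)$, where the $F_j$ are functions of $(y,z,\mu)$ such that
$$\sup_{z\in\C\setminus\R}|F_j|\leq\sup_{z\in\R}\big(|p_1|+|p_2|\big).$$
\end{proposition}
\begin{proof}
Analyticity, the jump relation, and the form of $m^P$ are clear from the definition. For $\im z>0$ we have $e^{i\theta}=\int_\R\Ai(y+\xi)e^{-2iz\xi}d\xi$. By (\ref{f1f2}), it follows that
$$m^P_{11}=1-\mu\int_{-\infty}^0f_2(\xi)e^{-2iz\xi}d\xi,\qquad m^P_{21}=a\int_{-\infty}^0f_1(\xi)e^{-2iz\xi}d\xi.$$
Hence, for fixed $y$, the $F_j$ are bounded for $\im z\geq1$, and $m^P\to I$ as $z\to i\infty$. They are bounded for $0<\im z\leq1$ by the definition of $m^P$. The Phragm\'en--Lindel\"of principle now gives the stated estimate in the upper half-plane. In the lower half-plane it follows from the symmetry $m^P(-z;b,a)=\sigma_1m^P(z;a,b)\sigma_1$, where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

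The function equal to $m^P$ for $\pi/6<|\arg z|<5\pi/6$ and to $\Phi$ elsewhere is bounded and has triangular jumps on four rays. It is therefore the solution of the Painlev\'e II RH problem with Ablowitz--Segur Stokes data, up to a constant diagonal conjugation. As such, it has a complete expansion in $1/z$ and satisfies the Flaschka--Newell Lax pair; see \cite{FIKN2006} or \cite[Proposition A.1]{CL2020}. The integrals above show that its $1/z$ coefficient is the matrix $m_1$ in (\ref{m123}). In this normalization, the $z$-part of the Lax pair is (\ref{zeq}).
\end{proof}

The polynomial form of the $m_j$ is a consequence of (\ref{zeq}). Indeed, the series for $m^P_{21}/m^P_{11}$ is determined recursively by a Riccati equation, and the series for $\ln m^P_{11}$ then follows by termwise integration.

\subsection{Uniform bounds}
We pass from real to complex $\mu$ by the following principle. Let $\rho<\rho_1<1$, and let $F$ be analytic for $|\mu|\leq\rho_1$. Then
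\begin{align}\label{twoconst}
\left.\begin{aligned}&|F|\leq B\yy^{C}\ \text{ for } |\mu|\leq\rho_1\\ &|F|\leq B\ \text{ on } [-\rho_1,\rho_1]\end{aligned}\right\}\quad\Longrightarrow\quad |F|\leq C'B\ \text{ on }\Omega.
\end{align}
This is the two-constants theorem \cite{R1995} in each half-disk. The harmonic measure of the semicircle is $O(|\im\mu|)$ for $|\mu|\leq\rho$, and $\yy^{1/\Lambda}=e$.

\begin{lemma}\label{boundlemma}
For $y\in\R$ and $\mu\in\Omega$,
$$|Q|\leq C\yy^{-1/4},\qquad |Q'|\leq C\yy^{1/4},\qquad \sup_{z\in\R}\big(|p_1|+|p_2|\big)\leq C.$$
\end{lemma}
\begin{proof}
By (\ref{crudeQ}), (\ref{Qright}), and (\ref{twoconst}), it suffices to treat real $\mu\in[-\rho_1,\rho_1]$ and large negative $y$. In this case
$$Q'^2+|y|Q^2-\mu Q^4\leq C|y|^{1/2}.$$
If $\mu Q^2=|y|/2$, the left-hand side is at least $y^2/4$, which is impossible. By continuity in $\mu$, starting from $\mu=0$, we conclude that $\mu Q^2<|y|/2$. The bounds on $Q$ and $Q'$ follow.

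For real $z$, let $\psi=(p_1,-p_2)e^{-i\theta/2}$. By (\ref{zeq}) with $a=1$ and $b=\mu$,
$$\partial_z\psi_1=-i\Theta\psi_1+\mu\bar q\psi_2,\qquad \partial_z\psi_2=q\psi_1+i\Theta\psi_2,$$
where $\Theta=4(z^2-z_0^2)+2\mu Q^2$ and $q=4zQ-2iQ'$. The functions $n=|\psi_1|^2+|\psi_2|^2$ and $Z=\psi_1\bar\psi_2$ satisfy
$$\partial_zn=2(1+\mu)\re(qZ),\qquad \partial_zZ=-2i\Theta Z+\bar q\big(|\psi_1|^2+\mu|\psi_2|^2\big),$$
and $n\to1$ as $z\to\pm\infty$.

We have $|q|\leq Cz_0^{-1/2}(|z|+z_0)$. Let $\mathcal I=\{z:||z|-z_0|\leq C_0z_0^{-1/2}\}$, with a constant $C_0$ so large that $|q/\Theta|\leq1/2$ outside $\mathcal I$. On $\mathcal I$, we have $|\partial_zn|\leq2|q|n$ and $\int_{\mathcal I}|q|dz\leq C$. Outside $\mathcal I$, the function
$$\tilde n=n-(1+\mu)\re(iqZ/\Theta)$$
lies between $n/2$ and $3n/2$, and
$$\partial_z\tilde n=-(1+\mu)\re\big(iZ\,\partial_z(q/\Theta)\big),\qquad\text{so}\qquad |\partial_z\tilde n|\leq2|\partial_z(q/\Theta)|\,\tilde n.$$
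The real and imaginary parts of $q/\Theta$ are rational functions of degree at most two which are bounded outside $\mathcal I$. Their total variation there is therefore bounded. Gronwall's inequality gives $n\leq C$ on $\R$.
\end{proof}

\subsection{Expansion about the critical points}
\begin{lemma}\label{modellemma}
Let $\kappa=k_0+h$. For all $n\geq1$ and $N\geq0$, the following hold.
\begin{enumerate}[$(a)$]
\item $\alpha_n=O_*\big((h\kappa)^n\big)$ and $\beta_n=O_*\big(h^n\kappa^{n-1}\big)$.
\item If $|\im k|\geq h$, then $(\alpha_n+k\beta_n)/w^n=O_*\big((h/|\im k|)^n\big)$ and
$$m^P(k/\epsilon;a,b)\Delta^{-\sigma_3}=I+\sum_{n=1}^N\frac{\alpha_n+k\beta_n}{w^n}+O_*\bigg(\Big(\frac{h}{|\im k|}\Big)^{N+1}\bigg).$$
\item For $y\geq-M$, both statements remain true with $k_0$ replaced by $0$ and with constants depending on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi\in\{\pi/12,\pi/6\}$, consider the lenses
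$$|\im k|<\big||\re k|-k_0\big|\tan\phi$$
and let $\Sigma$ be their boundary. Let $W=m^P\mathcal T\Delta^{-\sigma_3}$, where $\mathcal T=I$ outside the lenses and, inside the lenses,
$$\mathcal T=\begin{cases}
\left(\begin{smallmatrix}1&0\\ -ae^{i\theta}&1\end{smallmatrix}\right),&\im k>0,\ |\re k|>k_0,\\[3pt]
\left(\begin{smallmatrix}1&-be^{-i\theta}\\ 0&1\end{smallmatrix}\right),&\im k<0,\ |\re k|>k_0,\\[3pt]
\left(\begin{smallmatrix}1&be^{-i\theta}/(1-\mu)\\ 0&1\end{smallmatrix}\right),&\im k>0,\ |\re k|<k_0,\\[3pt]
\left(\begin{smallmatrix}1&0\\ ae^{i\theta}/(1-\mu)&1\end{smallmatrix}\right),&\im k<0,\ |\re k|<k_0.
\end{cases}$$
The matrix $\mathcal T_-^{-1}v\mathcal T_+$ equals $I$ for $|k|>k_0$ and $(1-\mu)^{\sigma_3}$ for $|k|<k_0$. Since $\Delta_+=(1-\mu)\Delta_-$ on $(-k_0,k_0)$, the function $W$ has no jump across $\R$.

For $z=z_1+iz_2$, we have $\im\theta=z_2(2y+8z_1^2-\frac83z_2^2)$. In the lenses, $\im\theta$ has the sign which makes the exponential in $\mathcal T$ decay, and
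$$|\im\theta|\geq\begin{cases}cz_2^2(z_0+|z_2|),&y\leq0,\\ 2y|z_2|+c|z_2|^3,&y\geq0.\end{cases}$$
In both cases, the exponential is at most $Ce^{-c\yy^{1/4}|z_2|}=Ce^{-c|\im k|/h}$. This bound also holds in the situation of (c), so the rest of the proof covers that case too.

Let $d=\operatorname{dist}(k,\{\pm k_0\})$. For $\mu\in\Omega$, we have $|\im\nu|\leq\min(1/4,C/\Lambda)$. Since $k_0/h\leq\yy$,
$$|\Delta^{\pm1}|\leq C(1+2k_0/d)^{|\im\nu|}\leq C(1+h/d)^{1/4}.$$
Together with Proposition \ref{mPprop} and Lemma \ref{boundlemma}, this yields
\begin{align}\label{Wdiff}
W-m^P\Delta^{-\sigma_3}=O_*\big((1+h/d)^{1/4}e^{-c|\im k|/h}\big).
\end{align}
On $\Sigma$ we have $|\im k|=d\sin\phi$, so the jump $J=W_+-W_-$ is $O_*((1+h/d)^{1/4}e^{-cd/h})$. Moreover, $W$ is bounded apart from singularities of order at most $d^{-1/4}$, and $W\to I$ as $k\to i\infty$. Hence
$$W(k)=I-\frac{1}{2\pi i}\int_\Sigma\frac{J(s)}{k-s}\,ds.$$

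We insert the identity
$$\frac{1}{k-s}=\sum_{n=1}^N\frac{(k+s)w(s)^{n-1}}{w(k)^n}+\frac{w(s)^N}{w(k)^N(k-s)}.$$
Comparison with (\ref{alphabeta}) as $k\to i\infty$ shows that, for either value of $\phi$,
$$\alpha_n=-\frac{1}{2\pi i}\int_\Sigma s\,w(s)^{n-1}J(s)\,ds,\qquad \beta_n=-\frac{1}{2\pi i}\int_\Sigma w(s)^{n-1}J(s)\,ds.$$
Since $|w(s)|\leq d(2k_0+d)$ and $|s|\leq k_0+d$ with $d=d(s)$, part (a) follows.

Now let $|\im k|\geq h$. Then $|w(k)|\geq|\im k|\max(|k|,k_0)$ and $\max(|k|,k_0)\geq\kappa/2$, which gives the first estimate in (b). For at least one of the two angles $\phi$, we have $\operatorname{dist}(k,\Sigma)\geq c|\im k|$. With this choice, the last term of the identity contributes
$$O_*\bigg(\frac{h(h\kappa)^N}{(|\im k|\kappa)^N|\im k|}\bigg).$$
In view of (\ref{Wdiff}), this proves the second estimate in (b).
\end{proof}

The last lemma is used only for Theorem \ref{th2}.

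\begin{lemma}\label{refinedlemma}
For $y\leq0$ and $\mu\in\Omega$, the function $\hat P=P-4\nu z_0$ is $O(\yy^{-1})$, and
$$a^{-1}(\beta_2)_{21}=O\big(\epsilon^3\yy^{-3/4}\big),\qquad a^{-1}(\alpha_2)_{21}=O\big(\epsilon^4\yy^{-1/4}\big).$$
\end{lemma}
\begin{proof}
Let $\mu$ be real and $\xi=-y\geq1$. By (\ref{PII}) and Lemma \ref{boundlemma},
$$\frac{d}{d\xi}\Big(\xi^{-1/2}P-\frac\mu2\xi^{-3/2}QQ'\Big)=\frac32\mu^2\xi^{-3/2}Q^4+\frac34\mu\,\xi^{-5/2}QQ'=O(\xi^{-5/2}).$$
Hence $P=c_\mu\xi^{1/2}+O(\xi^{-1})$ for some constant $c_\mu$. By (\ref{ab1}) and Lemma \ref{modellemma}(a), $\hat P\to0$ as $\xi\to\infty$, so $c_\mu=2\nu$. This proves the bound on $\hat P$ for real $\mu$, and (\ref{twoconst}) extends it to $\Omega$.

The matrices $\alpha_n$ and $\beta_n$ are homogeneous in $\epsilon$ of degrees $2n$ and $2n-1$ for fixed $y$. We may therefore take $\epsilon=1$ and $a=1$. By (\ref{zeq}), the formal series $W$ in (\ref{alphabeta}) satisfies
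$$\partial_zW_{21}+\frac{2i\nu z_0}{w}W_{21}=(8iw+2i\mu Q^2)W_{21}+(4zQ-2iQ')W_{11}.$$
Comparing the coefficients of $z/w$ and $1/w$, we find
\begin{align*}
8i(\beta_2)_{21}={}&-2i\mu Q^2(\beta_1)_{21}-4Q(\alpha_1)_{11}+2iQ'(\beta_1)_{11},\\
8i(\alpha_2)_{21}={}&-(\beta_1)_{21}-2i\mu Q^2(\alpha_1)_{21}-4z_0^2Q(\beta_1)_{11}+2iQ'(\alpha_1)_{11}-4Q(\beta_2)_{11}.
\end{align*}
By (\ref{ab1}), the entries $(\beta_1)_{21}$, $(\alpha_1)_{21}$, $(\beta_1)_{11}$, $(\alpha_1)_{11}$ are $O(\yy^{-1/4})$, $O(\yy^{1/4})$, $O(\yy^{-1})$, $O(\yy^{-1/2})$, respectively. By Lemma \ref{modellemma}(a), $(\beta_2)_{11}=O(1)$. The two estimates now follow from Lemma \ref{boundlemma}.
\end{proof}

\end{document}
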